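\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title[Singularities of complete intersections]{Singularities of complete intersections of even dimension (char=2)}
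\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal number of singular points of a complete intersection with isolated singularities over an algebraically closed field of characteristic $2$, for every even dimension and every multidegree. It equals $\lfloor e/2\rfloor$, where $e$ is the Euler number of a general complex affine complete intersection of the same type. For surfaces and for hypersurfaces the maximum is reached only by strange nodal varieties, which form an irreducible family. We also prove a sharp inequality for the number of disjoint $(-2)$-curves on an arbitrary smooth projective surface in characteristic $2$, which takes the place of Miyaoka's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix the dimension $n$ and the degrees $d_1,\dots,d_r$ of a complete intersection $X\subset\PP^{n+r}$ over an algebraically closed field $K$. It is a classical problem to find the largest finite value $\mu_n(d_1,\dots,d_r)$ which $|\Sing(X)|$ can take. For complex surfaces in $\PP^3$ of degree $2,3,4,5,6$ the maximal number of nodes is $1,4,16,31,65$ (see \cite{angers}, \cite{j-r}). In higher degree one has the upper bounds of Miyaoka \cite{miyaoka} and Varchenko \cite{varchenko}, but no general formula.

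For quartic surfaces in characteristic $2$, Catanese \cite{part1} proved the bound $16$ and gave examples with $14$ singular points. In these examples one variable occurs only with even exponents, and he asked whether the same holds for every quartic with $14$ nodes. Catanese and Sch\"utt \cite{part2} then proved that $\mu_2(4)=14$, by means of genus one fibrations, and showed that such equations yield a $24$-dimensional component of the variety of $14$-nodal quartics.

\medskip

Our aim is to solve the problem in characteristic $2$ for all multidegrees and all even dimensions. Put
\begin{equation}\label{e}
e:=d_1\cdots d_r\cdot\Big(\text{coefficient of } h^n \text{ in }\ \frac{(1+h)^{n+r}}{(1+d_1h)\cdots(1+d_rh)}\Big).
\end{equation}
This is the Euler number of a smooth complex complete intersection with a smooth hyperplane section removed. We show that, if ${\rm char}(K)=2$ and $n\geq 2$ is even, then
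$$\mu_n(d_1,\dots,d_r)=\Big\lfloor \frac{e}{2}\Big\rfloor .$$
For hypersurfaces $e=(d-1)^{n+1}+1$. Here are the first values for surfaces:
$$
\begin{array}{c|ccccccccc}
\text{degrees} & 3 & 4 & 5 & 6 & (2,3) & (2,2,2) & (3,3) & (2,2,3) & (2,2,2,2)\\ \hline
\mu_2 & 4 & 14 & 32 & 63 & 15 & 16 & 40 & 48 & 56
\end{array}
$$
For surfaces of multidegree $(d,\dots,d)$ the maximum grows like $\frac{r(r+1)}{4}d^{r+2}$, whereas Miyaoka's bound in characteristic $0$ grows like $\frac{r(r+3)}{9}d^{r+2}$.

\medskip

In detail, we prove the following in characteristic $2$.
\begin{enumerate}
\item The above formula holds, and the maximum is attained by the general complete intersection whose equations contain one variable only with even exponents (Theorem \ref{mt} and Proposition \ref{strange}).
\item If $n=2$, or if the largest of the degrees occurs only once, then every variety attaining the maximum is nodal and has equations of this form (Theorem \ref{mt}). In particular Catanese's question has a positive answer.
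\item On any smooth projective surface $S$, the number $\nu$ of disjoint $(-2)$-curves not meeting a smooth curve $C$ of genus $g$ with $C^2>0$ satisfies the sharp inequality (Theorem \ref{surfaces})
$$2\nu\leq c_2(S)+2g-2+\frac14\Big(\frac{(K_SC)^2}{C^2}-K_S^2\Big).$$
\end{enumerate}
The proof of (1) also gives the exact maximal number of $A_{q-1}$-singularities in any characteristic $p>0$, for $q$ a power of $p$ and suitable degrees (Corollary \ref{Aq}). Our method does not determine $\mu_n$ in odd dimension, nor in characteristic $\neq2$.

\medskip

For the upper bound we degenerate $X$ to the cone over a hyperplane section, as Varchenko did for the spectrum. The obvious invariant to follow is the Tjurina number, whose relation with vector fields was exploited by du Plessis and Wall \cite{dpw} for complex hypersurfaces. In higher codimension, however, the Tjurina number of the cone can be too large (Remark \ref{tau}). We use instead the length of the symmetric power of order $n/2$ of the Tjurina module, and show that for the cone it is at most $e$ in every characteristic. Over $\mathbb C$ these lengths are known from the work of Naruki \cite{naruki} and Greuel \cite{greuel}, and our residue calculation is of the kind found in \cite{g-h}.

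\subsection{Notation and preliminaries}

The field $K$ is algebraically closed, of characteristic $p\geq0$. We fix
$$n=2k\geq2,\qquad r\geq 1,\qquad N:=n+r,\qquad 2\leq d_1\leq\dots\leq d_r,$$
and $X=\{F_1=\dots=F_r=0\}\subset\PP^N$ denotes a complete intersection with $\deg F_i=d_i$ and with finitely many singular points. The integer $e$ is defined by \eqref{e}.

For $P\in X$ the Tjurina module is $T^1_P:=\Ext^1(\Omega^1_{X,P},\hol_{X,P})$. It is the cokernel of the Jacobian matrix of any regular sequence which defines $X$ near $P$ in a smooth variety, and it has finite length.

We say that $P$ is of type $A_{m-1}$ if it has the formal equation
$$z^m=Q(u):=u_1u_2+\dots+u_{n-1}u_n .$$
A node is a point of type $A_1$. We use the splitting lemma in the following form, valid in every characteristic: a power series $g(u_1,\dots,u_n,z)$ of order $2$ with $(\partial^2g/\partial u_a\partial u_b)(0)$ invertible becomes $Q(u)+\phi(z)$ after a formal change of the coordinates $u_a$.

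\begin{defin}
Let $p=2$. We call $X$ \emph{strange} if there are linear coordinates $(z,x_1,\dots,x_N)$ such that its homogeneous ideal $I$ is generated by polynomials in $z^2,x_1,\dots,x_N$.
\end{defin}

For this it suffices that $\partial I/\partial z\subset I$. Indeed, write $F\in I$ as $F=G+zG'$ with $G,G'\in K[z^2,x]$. Then $G'=\partial F/\partial z\in I$, and so $G\in I$.

\section{Singular points of complete intersections in characteristic 2}

\subsection{The weight of a singular point}

We define the \emph{weight} of $P\in X$ as
$$\sigma(P):=\dim_K\ \Sym^k_{\hol_{X,P}}T^1_P .$$
At a hypersurface singularity $T^1_P$ is cyclic, so the weight is the Tjurina number. In particular a point of type $A_{q-1}$, with $q$ divisible by $p$, has weight $q$.

\begin{lemma}\label{weight}
Let $p=2$ and $P\in\Sing(X)$.

(i) We have $\sigma(P)\geq2$.

(ii) If $\sigma(P)=2$ and $X$ is strange, then $P$ is a node.
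\end{lemma}

\begin{proof}
(i): write the completed local ring as a power series ring in $n+c$ variables modulo $c\geq1$ series of order at least $2$. Then $T^1_P$ has $c$ minimal generators and $n+c$ relations.

Suppose $c\geq2$. If $k\geq2$, the module $\Sym^kT^1_P$ has at least $3$ minimal generators. If $k=1$, then $T^1_P/\mm_P^2T^1_P$ has dimension at least $c+(c-1)(n+c)$. In both cases $\sigma(P)>2$.

Suppose $c=1$, and let $g$ be the equation. The linear parts of the partial derivatives of $g$ are given by the Hessian matrix. This matrix is alternating and of odd size $n+1$, so it has rank at most $n$. Hence the algebra $T^1_P$ has a nonzero cotangent space, and $\sigma(P)\geq2$.

(ii): by the above, $c=1$ and the Hessian has rank $n$. Thus $g=Q(u)+\phi(\zeta)$ and $T^1_P=K[[\zeta]]/(\phi,\phi')$, so that $\phi$ has order $2$ or $3$. Order $2$ gives a node, since $Q(u)+\zeta^2\cdot{\rm unit}$ can be divided by the unit.

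In the other case we may take $\phi=\zeta^3$. Let $\delta$ be a derivation with $\delta g=\lambda g$. The linear terms of this equation show that the $\delta u_a$ vanish at $P$, and reduction modulo $(u_1,\dots,u_n)$ gives $\delta\zeta\equiv\lambda\zeta$. So $\delta$ preserves $\mm_P$. Moreover $\delta$ cannot induce the identity on $\mm_P/\mm_P^2$: this would force $\lambda(0)=1$, while the quadratic terms would give $\lambda(0)Q=2Q=0$.

Now use the coordinates in which $X$ is strange. If $x_j(P)\neq0$ for some $j$, then in the chart $x_j=1$ the derivation $\partial/\partial z$ of $\hol_{X,P}$ does not preserve $\mm_P$. Otherwise $P$ is the origin of the chart $z=1$, and by Euler's formula $\sum x_j\,\partial/\partial x_j$ is a derivation of $\hol_{X,P}$ inducing the identity on $\mm_P/\mm_P^2$. Either way order $3$ is impossible.
\end{proof}

\subsection{The inseparable case}

We now extend the examples of \cite{part1} and \cite{part2}. The singular points arise from the critical points of a function, as for the inseparable covers studied in \cite{kollar}.

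\begin{prop}\label{strange}
Let $p>0$, and let $q$ be a power of $p$ with $1<q\leq d_1$. Let $F_1,\dots,F_r$ be general elements of $K[z^q,x_1,\dots,x_N]$, homogeneous of degrees $d_1,\dots,d_r$.

(i) If $q$ divides some $d_i$, they define a complete intersection with exactly $e/q$ singular points, all of type $A_{q-1}$.

(ii) If $q=2$ and all the $d_i$ are odd, they define a complete intersection with exactly $(e-1)/2$ singular points, all nodes.
\end{prop}

\begin{proof}
Let $\sS$ be the vector space of all such $r$-tuples, and let $v$ be the point $\{x=0\}$. In case (i) some $F_i$ contains the monomial $z^{d_i}$, so $v\notin X$. In case (ii) we have $F_i=z^{d_i-1}\ell_i(x)+\dots$ with general linear forms $\ell_i$, so $v$ is a smooth point of $X$.

\medskip

{\bf Step I) The type of the singular points.}

Fix $P\neq v$. By a linear change of the $x_j$ and a substitution $z\mapsto z+cx_N$, both of which preserve $\sS$, we may assume that $P$ is the origin of the chart $x_N=1$. There $F_i=G_i(x_1,\dots,x_{N-1},w)$ with $w:=z^q$, and the coefficients of $1,x_a,x_ax_b,w$ in the $G_i$ are arbitrary.

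The $F_i$ vanish at $P$, with Jacobian matrix of rank $<r$, exactly when all $G_i(0)=0$ and the $r\times(N-1)$ matrix $(\partial G_i/\partial x_a)(0)$ has rank $<r$. These conditions define an irreducible subvariety $\sS_P\subset\sS$ of codimension $r+(N-r)=N$.

Consider the open subset of $\sS_P$ on which the $dG_i(0)$ are independent and the function $w$ has a nondegenerate critical point at the origin of the smooth variety $\{G=0\}$. It is nonempty: take
$$G_i=x_{n+i}\quad(i<r),\qquad G_r=w-Q(x_1,\dots,x_n).$$
Its complement in $\sS_P$ has therefore codimension $>N$ in $\sS$. Since $P$ depends on $N$ parameters, a general $r$-tuple lies in none of these complements. So at each of its points $X$ is either smooth of dimension $n$, or has an equation $z^q=w(u_1,\dots,u_n)$ with $w$ nondegenerate. The latter points are isolated and of type $A_{q-1}$. Let $\nu$ be their number.

\medskip

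{\bf Step II) The number of singular points.}

In case (ii) let $X'$ be the blow up of $X$ at $v$, with exceptional divisor $D$. In case (i) put $X':=X$ and $D:=0$. The vector $(x_1,\dots,x_N)$ defines a subbundle $\hol(D)\subset\hol(1)^N$ on $X'$, with quotient $\sQ$ of rank $N-1$. By Euler's formula, and since $\partial F_i/\partial z=0$, the matrix $(\partial F_i/\partial x_j)$ induces a map
$$\sQ\ra\sE:=\bigoplus_i\hol(d_i).$$
Its cokernel is the sum of the $\nu$ Tjurina modules $K[z]/(z^q)$. So the degeneracy scheme has the expected codimension $N-r=n$, and it has length $q\nu$.

As $X'$ is Cohen--Macaulay, the Thom--Porteous formula \cite[Theorem 14.4]{fulton} gives $q\nu=c_n(\sQ^\vee-\sE^\vee)$, which equals $c_n(\sQ-\sE)$ because $n$ is even. If $h$ is the hyperplane class, then $hD=0$ and
$$q\nu=\int_{X'}\frac{(1+h)^N}{(1+D)\prod_i(1+d_ih)}=e+D^n .$$
Finally $D^n=0$ in case (i), and $D^n=-1$ in case (ii).
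\end{proof}

\section{Inequalities provided by the cone over a hyperplane section}

By Bertini's theorem we may choose coordinates $x_0,\dots,x_N$ such that the hyperplane $x_0=0$ avoids $\Sing(X)$ and cuts out a smooth variety $Y$, of dimension $2k-1$. Put
$$R:=K[x_0,\dots,x_N]/(F_1,\dots,F_r),\qquad A:=R/x_0R .$$
The ring $A$ is Gorenstein of dimension $n$, and smooth away from its irrelevant ideal $\mm$. Let $T^1_A$ be its Tjurina module. The next estimate holds in any characteristic.

\begin{prop}\label{cone}
We have $\dim_K\Sym^k_AT^1_A\leq e$. The inequality is strict if $p$ does not divide $d_1\cdots d_r$.
\end{prop}

\begin{proof}
{\bf Step I) Reduction to local cohomology.}

The module $\Omega^1_A$ is the cokernel of the Jacobian map from $E:=\bigoplus A(-d_i)$ to $V:=A(-1)^N$. For $j\leq k$ consider the complex (compare \cite{lebelt})
$$0\ra D_jE\ra D_{j-1}E\otimes V\ra\dots\ra E\otimes\Lambda^{j-1}V\ra\Lambda^jV,$$
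where $D_i$ denotes the divided power. Its last cokernel is $\Omega_A^j:=\Lambda^j\Omega^1_A$. The complex is exact away from $\mm$, because there $E\ra V$ is locally a split injection. Its length is at most the depth $n$ of $A$, so it is a resolution by the acyclicity lemma \cite[Lemme 1.8]{p-s}. This has three consequences.

(a) $H^i_\mm(\Omega_A^j)=0$ for $i<n-j$.

(b) If $w_j(l):=\dim(\Omega_A^j)_l$, then $\sum_lw_j(l)t^l$ is the coefficient of $u^j$ in
$$W(t,u):=\frac{(1+ut)^N}{(1-t)^N}\ \prod_{i=1}^r\frac{1-t^{d_i}}{1+ut^{d_i}} .$$

(c) $\Ext^k_A(\Omega^k_A,A)$ is the cokernel of $\Sym^{k-1}E^\vee\otimes V^\vee\ra\Sym^kE^\vee$, that is, $\Sym^kT^1_A$.

Since $n-k=k$, local duality now gives
$$\dim\Sym^kT^1_A=\sum_l b(l),\qquad b(l):=\dim H^k_\mm(\Omega^k_A)_l .$$

\medskip

{\bf Step II) The lower half of the Euler characteristic.}

For a sheaf $\sG$ on $Y$ put $\chi'(\sG):=\sum_{i<k}(-1)^ih^i(Y,\sG)$. Let $\sA^j$ be the sheaf associated with $\Omega^j_A$. If $j<k$, then (a) gives $h^0(\sA^j(l))=w_j(l)$ and $h^i(\sA^j(l))=0$ for $0<i<k$. Applying (a) also for $j=k$, we find
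\begin{equation}\label{chiA}
\chi'(\sA^j(l))=w_j(l)\ \ (j<k),\qquad \chi'(\sA^k(l))=w_k(l)+(-1)^{k-1}b(l).
\end{equation}
For $k=1$ the second formula says that $h^0(\sA^1(l))=w_1(l)+b(l)$.

The Euler sequence yields exact sequences
\begin{equation}\label{euler}
0\ra\Omega^j_Y\ra\sA^j\ra\Omega^{j-1}_Y\ra0,
\end{equation}
whose coboundary maps are, up to sign, the cup product with the hyperplane class $\eta\in H^1(\Omega^1_Y)$. Let $\rho_j(l)$ be the rank of the coboundary map $H^{k-1}(\Omega_Y^{j-1}(l))\ra H^k(\Omega_Y^j(l))$. Cutting the long exact sequence at this map, we get
\begin{equation}\label{cut}
\chi'(\sA^j(l))=\chi'(\Omega_Y^j(l))+\chi'(\Omega_Y^{j-1}(l))+(-1)^k\rho_j(l).
\end{equation}
Induction on $a$ in \eqref{euler} shows that $H^i(\Omega^a_Y(l))=0$ for $a<i<k$. Hence $\rho_j(l)=0$ for $j<k$. Put
$$\rho(l):=\rho_k(l),\qquad z_j(l):=\sum_{i\leq j}(-1)^{j-i}w_i(l).$$
Then \eqref{chiA} and \eqref{cut} give
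$$\chi'(\Omega_Y^{k-1}(l))=z_{k-1}(l),\qquad\chi'(\Omega^k_Y(l))=z_k(l)+(-1)^{k-1}\big(b(l)+\rho(l)\big).$$

Since $\dim Y=2k-1$, Serre duality shows that
$$\chi(\Omega_Y^k(l))=\chi'(\Omega_Y^k(l))-\chi'(\Omega_Y^{k-1}(-l)).$$
Therefore, for every integer $l$,
\begin{equation}\label{key}
(-1)^{k-1}\big(b(l)+\rho(l)\big)=\chi(\Omega^k_Y(l))-z_k(l)+z_{k-1}(-l).
\end{equation}

\medskip

{\bf Step III) Summation over $l$.}

The left side of \eqref{key} vanishes for $|l|\gg0$: the $b(l)$ have finite sum, the target of the coboundary map is zero for $l\gg0$, and its source is zero for $l\ll0$.

Let $Z_j(t):=\sum_{l\geq 0}z_j(l)t^l$. By (b) this rational function is the coefficient of $u^j$ in $W(t,u)/(1+u)$. For a polynomial $\pi(l)$, such as $\chi(\Omega^k_Y(l))$, the rational functions $\sum_{l\geq0}\pi(l)t^l$ and $\sum_{l<0}\pi(l)t^l$ add up to zero. So \eqref{key} becomes
\begin{equation}\label{series}
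(-1)^{k-1}\sum_l\big(b(l)+\rho(l)\big)t^l=Z_{k-1}(1/t)-Z_k(t).
\end{equation}

We evaluate the right side at $t=1$. For real $t$ close to $1$, $t\ne 1$, consider on the complex $u$-line the form
$$\omega:=\frac{W(t,u)\,du}{(1+u)\,u^{k+1}} .$$
Its residue at $0$ is $Z_k(t)$. Since $n=2k$ is even, we have $W(t,1/u)=u^{-n}W(1/t,u)$, so its residue at $\infty$ is $-Z_{k-1}(1/t)$. Hence the right side of \eqref{series} is the sum of the residues at the remaining poles $-1$ and $-t^{-d_i}$.

Put $t=1-\epsilon$ and $u=-1+\epsilon s$. For small $\epsilon$ the circle $|s|=d_r+1$ encloses exactly these poles. As $\epsilon\ra0$, on this circle $\omega$ converges uniformly to
$$(-1)^{k+1}\,d_1\cdots d_r\ \frac{(s+1)^N}{\prod_i(s+d_i)}\ \frac{ds}{s}.$$
Expanding in powers of $h=1/s$ and comparing with \eqref{e}, we see that the sum of residues tends to $(-1)^{k+1}e$. We conclude that
\begin{equation}\label{total}
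\dim\Sym^kT^1_A=e-\sum_l\rho(l)\leq e .
\end{equation}

If $p$ does not divide $\deg Y=d_1\cdots d_r$, then $\eta^{2k-1}\neq0$, since its trace is $\deg Y$. Hence $\eta^k\neq0$ and $\rho(0)\geq1$.
\end{proof}

To compare $X$ with the cone, take variables $y_1,\dots,y_r$ with $\deg y_i:=-d_i$, and put
$$\Phi_j:=\sum_iy_i\,\frac{\partial F_i}{\partial x_j}\in R[y]\qquad(0\leq j\leq N).$$
Each $\Phi_j$ is linear in $y$ and has degree $-1$. Let $M$ be the part of $R[y]/(\Phi_1,\dots,\Phi_N)$ which has order $k$ in the $y_i$; note that $\Phi_0$ is left out. Thus the graded $R$-module $M$ is the $k$-th symmetric power of the cokernel of $(\partial F_i/\partial x_j)_{j\geq1}$.

\begin{prop}\label{estimate}
In any characteristic,
$$\sum_{P\in\Sing(X)}\sigma(P)\ \leq\ \dim_K\Sym_A^kT^1_A\ \leq\ e .$$
If the first inequality is an equality, then $x_0$ is not a zero divisor on $M$.
\end{prop}

\begin{proof}
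Symmetric powers commute with base change, hence
$$M/x_0M=\Sym^k_AT^1_A,\qquad M/(x_0-1)M=\bigoplus_{P\in\Sing(X)}\Sym^kT^1_P .$$
By the graded Nakayama lemma, $M$ is a finite $K[x_0]$-module with $\dim\Sym^kT^1_A$ minimal generators. Being graded, it is a direct sum of copies of $K[x_0]$ and of modules $K[x_0]/(x_0^a)$. The number of free summands is $\dim M/(x_0-1)M=\sum\sigma(P)$. Together with Proposition \ref{cone}, this gives both assertions.
\end{proof}

We can now prove the main result.

\begin{theo}\label{mt}
Let $K$ be algebraically closed of characteristic $2$. Let $X\subset\PP_K^{n+r}$ be a complete intersection of even dimension $n\geq2$ and of degrees $2\leq d_1\leq\dots\leq d_r$, with $\Sing(X)$ finite.

(1) We have $|\Sing(X)|\leq\lfloor e/2\rfloor$. The general strange complete intersection of these degrees has exactly $\lfloor e/2\rfloor$ singular points, all nodes.

(2) Assume that $n=2$, or $r=1$, or $d_{r-1}<d_r$. If $|\Sing(X)|=\lfloor e/2\rfloor$, then $X$ is strange and all its singular points are nodes. Consequently the complete intersections with the maximal number of singular points form an irreducible family.
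\end{theo}

\begin{proof}
(1): if $e$ is odd, then so is its divisor $d_1\cdots d_r$, and the inequality of Proposition \ref{cone} is strict. So Lemma \ref{weight} and Proposition \ref{estimate} give in all cases
\begin{equation}\label{chain}
2\,|\Sing(X)|\leq\sum_P\sigma(P)\leq\dim\Sym^kT^1_A\leq2\lfloor e/2\rfloor .
\end{equation}
The second assertion is Proposition \ref{strange} with $q=2$.

(2): now equality holds throughout \eqref{chain}. Hence every singular point has weight $2$, and $x_0$ is not a zero divisor on $M$.

Euler's formula gives $\sum_{j=0}^Nx_j\Phi_j=0$ in $R[y]$. So the class of $y_r^{k-1}\Phi_0$ in $M$ is killed by $x_0$, and must be zero. This means that
$$y_r^{k-1}\Phi_0=\sum_{j=1}^Ng_j\Phi_j\quad\text{in }R[y],$$
where we may take each $g_j$ of order $k-1$ in $y$ and of degree $-(k-1)d_r$. Under each of our three assumptions, the only such elements are the multiples $c\,y_r^{k-1}$ with $c\in K$. Cancelling $y_r^{k-1}$, we get $\Phi_0=\sum_{j\geq1}c_j\Phi_j$ with $c_j\in K$.

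Thus the nonzero constant vector field $\partial/\partial x_0-\sum c_j\,\partial/\partial x_j$ maps every $F_i$ into the ideal of $X$. In suitable linear coordinates it is $\partial/\partial z$, so $X$ is strange. Its singular points are nodes by Lemma \ref{weight}.

Finally, the strange complete intersections are parametrized by an open subset of the irreducible variety $GL(N+1,K)\times\sS$, and by (1) the general one attains the maximum.
\end{proof}

In particular the component found in \cite{part2} is the whole variety of quartic surfaces with $14$ nodes.

Since a point of type $A_{q-1}$ has weight $q$, Propositions \ref{strange} and \ref{estimate} also give:

\begin{cor}\label{Aq}
Let $p>0$ be arbitrary. Let $q$ be a power of $p$ with $1<q\leq d_1$, which divides one of the $d_i$. Then the maximal number of points of type $A_{q-1}$ on a complete intersection of even dimension $n\geq 2$ and degrees $d_1,\dots,d_r$, with isolated singularities, is exactly $e/q$.
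\end{cor}

\begin{rem}\label{tau}
The Tjurina number of the cone would not give Theorem \ref{mt}. Let $n=4$, and let $m$ be the number of degrees $d_i$ divisible by $p$. By local duality and Serre duality,
$$\dim T^1_A=\sum_lh^2(\Omega^1_Y(l))=\sum_lh^1(\Omega_Y^2(l)).$$
Sum the cohomology sequence of \eqref{euler}, for $j=2$, over all twists. The cokernel on $H^0$ is the quotient of ${\rm Tor}_1^{K[x_1,\dots,x_N]}(A,K)$ by the classes of the $d_iF_i$, so it has dimension $m$. Moreover $\sum_lh^1(\Omega^1_Y(l))=1$. With \eqref{total} we obtain $\dim T^1_A=e-1+m$, which exceeds $e$ as soon as $m\geq2$.
\end{rem}

\section{Arbitrary surfaces}

Let $X$ be a complete intersection surface with rational double points, with minimal resolution $S$ and sectional genus $g$. Then $e=c_2(S)+2g-2$. In this form the bound makes sense for any polarized surface, and it remains true up to a term which vanishes when the canonical class is proportional to the polarization.

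\begin{theo}\label{surfaces}
Let $S$ be a smooth projective surface in characteristic $2$, and let $C\subset S$ be a smooth irreducible curve of genus $g$ with $C^2>0$. Let $E_1,\dots,E_\nu$ be disjoint smooth rational curves with $E_i^2=-2$ which do not meet $C$. Then
$$2\nu\leq c_2(S)+2g-2+\frac14\Big(\frac{(K_SC)^2}{C^2}-K_S^2\Big).$$
\end{theo}

The special feature of characteristic $2$ is contained in the following lemma.

\begin{lemma}\label{bundle}
There is a rank $2$ vector bundle $\sT$ on $S$ with
$$\det\sT=\hol(-K_S-C),\qquad c_2(\sT)=c_2(S)+2g-2-2\nu,$$
and with an exact sequence $0\ra\hol_C\ra\sT|_C\ra T_C\ra0$.
\end{lemma}

\begin{proof}
For a smooth curve $\Gamma\subset S$, the sequence
$$0\ra\hol_\Gamma\ra T_S(-\log\Gamma)|_\Gamma\ra T_\Gamma\ra0$$
is the Atiyah sequence of the normal bundle of $\Gamma$. The normal bundle $\hol(-2)$ of $E_i$ is the Frobenius pull back of $\hol(-1)$. It therefore has a connection, and the sequence splits for $\Gamma=E_i$.

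Put $E:=\sum E_i$ and $\sT_0:=T_S(-\log(C+E))$. The splittings give a surjection $\sT_0\ra\hol_E$, and we define
$$\sT:=\ker(\sT_0\ra\hol_E)\otimes\hol(E).$$
This is a vector bundle, which agrees with $T_S(-\log C)$ near $C$. In the Grothendieck group we have
$$[\sT]=[\sT_0]+[T_E(E)]=[T_S(-\log C)]-[\hol_E(E)]+[\hol_E].$$
The difference of the last two terms is the class of $2\nu$ points. Hence $\sT$ has the same determinant as $T_S(-\log C)$, and its second Chern class is smaller by $2\nu$. It remains to recall that $c_2(T_S(-\log C))=c_2(S)+2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
We follow Bogomolov's argument, with Frobenius pull backs in the place of symmetric powers as in \cite{sb}. Let $q=2^a$ with $a\geq1$. Let $\sG$ be the pull back of $\sT$ under the $a$-th power of Frobenius, twisted by $\frac q2(K_S+C)$. It has trivial determinant, so it is self dual, and
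$$\chi(\sG)=2\chi(\hol_S)-q^2\delta,\qquad\delta:=c_2(\sT)-\tfrac14(K_S+C)^2 .$$

The restriction $\sG|_C$ is an extension of two line bundles of degrees $\pm q(g-1)$. Let $L$ be a fixed line bundle on $S$. We filter the sections of $\sG\otimes L$ by their order of vanishing along $C$, and use that a line bundle of degree $m$ on $C$ has at most $\max(0,m+1)$ independent sections. As $q\ra\infty$ this gives
$$h^0(\sG\otimes L)\leq\sum_{j\geq0}h^0\big(C,\sG\otimes L(-jC)|_C\big)\leq\frac{q^2(g-1)^2}{2\,C^2}+O(q).$$

By Serre duality $\chi(\sG)\leq h^0(\sG)+h^0(\sG(K_S))$. Therefore $-\delta\leq(g-1)^2/C^2$. This is the desired inequality, because $2g-2=K_SC+C^2$ implies
$$\frac{(g-1)^2}{C^2}-\frac{(K_S+C)^2}{4}=\frac14\Big(\frac{(K_SC)^2}{C^2}-K_S^2\Big).$$
\end{proof}

Choosing one exceptional curve over each singular point, we obtain:

\begin{cor}\label{subcanonical}
Let $X$ be a normal projective surface in characteristic $2$ with only rational double points, and let $S$ be its minimal resolution. Let $C\subset X\setminus\Sing(X)$ be a smooth ample curve of genus $g$, and assume that $K_X$ is numerically a rational multiple of $C$. Then
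$$|\Sing(X)|\leq\tfrac12c_2(S)+g-1 .$$
\end{cor}

\begin{ex}
Equality holds in Corollary \ref{subcanonical} for many surfaces which are not complete intersections. Let $Z$ be a smooth surface, and let $L$ be a very ample line bundle of which $K_Z$ is numerically a rational multiple. Let $\pi:X\ra Z$ be the double cover $z^2=f$, with $f\in H^0(L^2)$ general.

Since $L^2$ separates $2$-jets, the argument of Step I) of Proposition \ref{strange} shows that $df$ has only simple zeros. Hence $X$ is nodal, with
$$\nu=c_2(\Omega^1_Z\otimes L^2)=c_2(Z)+2K_ZL+4L^2$$
nodes. As $\pi$ is a homeomorphism, $c_2(S)=c_2(Z)+\nu$. Moreover $K_X=\pi^*(K_Z+L)$, and a general curve $C$ of the very ample system $|\pi^*L|$ has $2g-2=2K_ZL+4L^2$. Thus $2\nu=c_2(S)+2g-2$.

For $Z=\PP^2$ and $L=\hol(3)$ we recover the K3 surfaces with $21$ nodes of \cite{shimada}, with $g=10$.
\end{ex}

\begin{rem}
The last term in Theorem \ref{surfaces} cannot be dropped. If $C$ is a section of a geometrically ruled surface over a curve of genus $g\geq2$, then $c_2(S)+2g-2=2-2g$ is negative. If moreover $C^2=2g-2$, the theorem holds with equality and $\nu=0$.
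\end{rem}

\end{document}
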